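\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\demo}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}

\begin{document}

\noindent{\LARGE\bf Integral dependence of the annihilators\\[4pt] of Koszul homology}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$, and let
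$I=(a_1,\ldots,a_n)$ be a proper ideal of height $g$. Write $\ol I$ for the
integral closure of $I$ and $\ell(I)$ for its {\it analytic spread}, the
dimension of $\bigoplus_j I^j/\m I^j$. One has
$g\le\ell(I)\le\min\{n,d\}$. The homology modules $H_i$ of the {\it Koszul
complex} on $a_1,\ldots,a_n$ are killed by $I$. When $R$ is Cohen-Macaulay
they are non-zero exactly for $0\le i\le n-g$. Corso, Huneke, Katz and
Vasconcelos \cite{CHKV} proposed their annihilators as a source of elements
of $\ol I$, and raised the following problem.
\begin{quote}
\emph{Suppose that $I$ is unmixed and $H_i\ne0$. Must every element that
kills $H_i$ be integral over $I$?}
\end{quote}
They singled out $H_1$ and $H_{n-g}$ as the cases of greatest interest. If
$R$ is not Cohen-Macaulay the problem has to be restricted to $i\le n-g$
(see Remark~\ref{nonCM}).

For $H_1$, a positive answer is given in \cite{CHKV} for integrally closed
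$\m$-primary ideals and for a few other classes, among them the perfect
ideals of height two. For perfect Gorenstein ideals of height three the
conclusion reached there is $(\Ann(H_1))^2\subseteq\ol I$. At the other end
of the complex, a theorem of Ulrich \cite[Theorem 2.15]{CHKV} gives
$\Ann(H_{n-d})\subseteq\ol I$ for $\m$-primary ideals of Cohen-Macaulay
rings. Asgharzadeh \cite{A} has recently studied the last non-vanishing
module further. He shows that its annihilator is $I$ when $R$ is
Cohen-Macaulay and $I$ is unmixed of finite projective dimension. He also
shows that the inclusion can fail for this module, with an example over a
non-reduced, non-Gorenstein Cohen-Macaulay ring. For mixed ideals, large
annihilators of Koszul homology arise from residual intersections, by work of
Hassanzadeh and Na\'eliton \cite{HN}. These results leave open the
$\m$-primary case, the case of $H_1$, and the case of a regular ring. We
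settle all three.

Section 2 contains the positive results. Theorem~\ref{spread} asserts that,
with no hypothesis on $R$ or on $I$,
\[
\Ann(H_i)\subseteq\ol I\qquad\mbox{for }\ 0\le i\le n-\ell(I).
\]
So the answer is yes for every $\m$-primary ideal, in the whole range
$i\le n-d$ and in any characteristic (Corollary~\ref{mprimary}). In
Theorem~\ref{depth} we extend the range under depth conditions on the lower
homology modules. It follows that $\Ann(H_1)\subseteq\ol I$ for every unmixed
ideal with $n>g$ (Corollary~\ref{first}). It also follows that the answer is
yes, for all $i$, when $I$ is strongly Cohen-Macaulay
(Corollary~\ref{scm}).

In Section 3 we show that the answer is no in general, even for perfect
primary ideals of regular local rings and already for $H_2$
(Theorem~\ref{counter}). The examples fail at each index that Section 2
leaves uncovered. Thus, for a fixed value $e$ of $n-\ell(I)$, the inclusion
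$\Ann(H_i)\subseteq\ol I$ holds for all unmixed ideals with $H_i\neq 0$ in
Cohen-Macaulay rings {\it if and only if} $i\le\max\{1,e\}$
(Corollary~\ref{exact}). The last section takes up two further questions
from \cite{CHKV} and adds two new ones.

\section{Annihilators of Koszul homology}

All rings are Noetherian. In this section the generators $a_1,\ldots,a_n$ of
$I$ need not be minimal. An ideal is {\it unmixed} if all its associated
primes have the same height, and the zero module has infinite depth. We use
four known facts. The first three are in \cite[Chapter 1 and Section
6.8]{SH}.
\begin{itemize}
\item[(I1)] Integral closure commutes with localization, and
$\ol{IR'}\cap R=\ol I$ if $R'$ is faithfully flat over $R$. An element lies
in $\ol I$ if and only if it is integral over $I$ modulo each minimal prime
of $R$.

\item[(I2)] If $R$ is a domain, $u\ne0$, and $uc^N\in I^N$ for all $N\ge1$,
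then $c\in\ol I$.

\item[(I3)] If $(R,\m)$ is local, then $\ol I=\bigcap_N\ol{I+\m^N}$.

\item[(I4)] (McAdam \cite{McA}, Ratliff \cite{Rat}) If $(R,\m)$ is a
universally catenary local domain and $\m$ is associated to $\ol I$, then
$\ell(I)=\dim R$.
\end{itemize}

\subsection{The range determined by the analytic spread}

We state the first theorem for one component of $R$ at a time, since this
form is needed later.

\begin{Theorem}\label{spread}
Let $(R,\m)$ be a local ring and let $I=(a_1,\ldots,a_n)\subseteq\m$. Let
$\p$ be a minimal prime of $R$ and set $D=R/\p$. If $0\le i\le n-\ell(ID)$,
then $\Ann(H_i)D\subseteq\ol{ID}$. In particular,
\[
\Ann(H_i)\subseteq\ol I\qquad\mbox{for }\ 0\le i\le n-\ell(I).
\]
\end{Theorem}

The proof rests on a lemma in which one Tor module is computed in two ways.

\begin{Lemma}\label{key}
Let $R$ be a ring, let $a_1,\ldots,a_n\in R$, let $0\le\ell\le n$, and set
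$J=(a_1,\ldots,a_\ell)$. For $\ell<j\le n$, let
$q_j\in R[X_1,\ldots,X_\ell,X_j]$ be a form of degree $d_j\ge1$ in which
$X_j^{d_j}$ has coefficient $1$. Put $b_j=q_j(a_1,\ldots,a_n)$ and
$C=\sum_{j>\ell}(d_j-1)$. Suppose that $u\in R$ satisfies $ub_j=0$ for all
$j$. Then, for $0\le i\le n-\ell$ and all $N\ge1$,
\[
u\cdot(\Ann(H_i))^{N+C}\subseteq J^N+(b_{\ell+1},\ldots,b_n).
\]
\end{Lemma}
\demo Let $T=R[X_1,\ldots,X_n]$ with its standard grading. Let $R_a$ denote
$R$, regarded as a $T$-module through $X_j\mapsto a_j$. Set
\[
U=T/(X_1,\ldots,X_\ell)^N,\qquad M=U/(q_{\ell+1},\ldots,q_n)U.
\]
Each $q_j$ is monic in $X_j$ with coefficients in $R[X_1,\ldots,X_\ell]$.
Hence $q_{\ell+1},\ldots,q_n$ is a regular sequence on $U$. Moreover $M$ is a
graded $T$-module, free over $R$ on the monomials $X^\alpha$ with
$\alpha_1+\cdots+\alpha_\ell<N$ and $\alpha_j<d_j$ for $j>\ell$. These
monomials have degree at most $N+C-1$. The submodules $M_{\ge\nu}$ therefore
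filter $M$ in $N+C$ steps, and each factor is a direct sum of copies of
$T/(X_1,\ldots,X_n)$. Resolving $R_a$ by the Koszul complex on the elements
$X_j-a_j$, we see that
\[
\Tor^T_i(R_a,T/(X_1,\ldots,X_n))\cong H_i.
\]
The long exact sequences of Tor now give
\begin{equation}\label{kill}
(\Ann(H_i))^{N+C}\cdot\Tor_i^T(R_a,M)=0.
\end{equation}

For the second computation, let ${\mathbb F}$ be a free resolution of $U$
over $T$ with $F_0=T$. As the $q_j$ form a regular sequence on $U$, the
complex ${\mathbb F}\otimes_T{\mathbb K}(q_{\ell+1},\ldots,q_n;T)$ is a free
resolution of $M$. Put ${\mathbb G}={\mathbb F}\otimes_TR_a$ and
${\mathbb K}={\mathbb K}(b_{\ell+1},\ldots,b_n;R)$. Then $G_0=R$,
$H_0({\mathbb G})=R/J^N$, and
\[
\Tor^T_i(R_a,M)=H_i({\mathbb G}\otimes_R{\mathbb K}).
\]
Since $0\le i\le n-\ell$, the free module $K_i$ is non-zero. Let $\omega$ be
one of its basis elements. The element $1\otimes u\omega\in G_0\otimes K_i$
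is a cycle, because $u$ kills every $b_j$.

Set $R'=R/(J^N+(b_{\ell+1},\ldots,b_n))$. The surjection $G_0\to R'$ induces
a map of complexes
${\mathbb G}\otimes_R{\mathbb K}\to R'\otimes_R{\mathbb K}$. The target has
zero differential, so this map sends boundaries to zero. If
$w\in(\Ann(H_i))^{N+C}$, then $1\otimes wu\omega$ is a boundary by
(\ref{kill}). Hence $wu=0$ in $R'$. \QED

\noindent{\bf Proof of Theorem~\ref{spread}.} By (I1) we may pass to
$R[Z]_{\m R[Z]}$ and assume that the residue field is infinite. Set
$\ell=\ell(ID)$. Changing the generators by an invertible matrix does not
affect the modules $H_i$. By Noether normalization of the fiber ring of
$ID$, we may thus assume that $J=(a_1,\ldots,a_\ell)$ generates a reduction
of $ID$.

For $j>\ell$, an equation of integral dependence of $a_j$ over $JD$ yields a
form $q_j$ as in Lemma~\ref{key} with $b_j\in\p$. The ideal $\p R_\p$ is
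nilpotent. So, after replacing each $q_j$ by a power, there is $u\notin\p$
with $ub_j=0$ for all $j$. Let $c\in\Ann(H_i)$, and assume as we may that
$c\notin\p$. Reading Lemma~\ref{key} modulo $\p$, we obtain
\[
(uc^C)\,c^N\in(ID)^N\qquad\mbox{for all }N\ge1.
\]
Since $uc^C\ne0$ in $D$, it follows from (I2) that $c\in\ol{ID}$. The last
assertion follows from (I1), because $\ell(ID)\le\ell(I)$ for every $\p$.
\QED

The first corollary extends Ulrich's theorem from the last Koszul homology
module to all of them. It also answers the first question in
\cite[Section 5]{CHKV}.

\begin{Corollary}\label{mprimary}
Let $(R,\m)$ be a local ring of dimension $d$ and let $I=(a_1,\ldots,a_n)$ be
$\m$-primary. Then $\Ann(H_i)\subseteq\ol I$ for $0\le i\le n-d$, and
\[
\Ann(H_1)\Ann(H_2)\cdots\Ann(H_{n-d})\subseteq\ol{I^{n-d}}.
\]
If $R$ is Cohen-Macaulay, the annihilator of every non-zero $H_i$ lies in
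$\ol I$.
\end{Corollary}
\demo Here $\ell(I)=d$, and $(\ol I)^{n-d}\subseteq\ol{I^{n-d}}$. \QED

\begin{Corollary}\label{closed}
Let $I=(a_1,\ldots,a_n)$ be an unmixed ideal of height $g$ in a ring $R$, and
let $0\le i\le n-g$. If $\ol I$ has no embedded primes, then
$\Ann(H_i)\subseteq\ol I$. In particular, $\Ann(H_i)=I$ if $I$ is integrally
closed.
\end{Corollary}
\demo The inclusion may be checked locally at the minimal primes of $I$,
where Corollary~\ref{mprimary} applies. \QED

\begin{Remark}\label{nonCM}
{\rm Outside Cohen-Macaulay rings, the bound $i\le n-d$ cannot be replaced by
the condition $H_i\ne0$. Take $R=k[\![x,y]\!]/(x^2,xy)$ and $I=(y^2)$. Then
$H_1=xR$ is non-zero and is killed by $y$, while $y\notin\ol I$.}
\end{Remark}

\subsection{Depth conditions and the first Koszul homology module}

Theorem~\ref{spread} gives no information on $H_1$ when the generators of $I$
are analytically independent. This is where unmixedness is needed. It is the
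first of a series of depth conditions, similar to the sliding depth condition
of \cite{HVV}, each of which gains one more index.

\begin{Theorem}\label{depth}
Let $I=(a_1,\ldots,a_n)$ be a proper ideal of a ring $R$ and let $i\ge0$.
Suppose that
\[
\depth\,(H_j)_P\ge\ell(I_P)-n+j+1
\]
for all $0\le j<i$ and all primes $P\supseteq I$. Then
$\Ann(H_i)\subseteq\ol I$.
\end{Theorem}

We first show that depth allows one to add generators without shrinking the
annihilator.

\begin{Lemma}\label{adjoin}
Let $(R,\m)$ be local, let $a_1,\ldots,a_n\in\m$, and let $r\ge1$. Suppose
that $\depth H_{i-k}\ge r-k+1$ for $1\le k\le\min\{i,r\}$. Then for every
$N\ge1$ there are $x_1,\ldots,x_r\in\m^N$ such that
$H_i(a_1,\ldots,a_n,x_1,\ldots,x_r;R)$ is a homomorphic image of $H_i$.
\end{Lemma}
\demo By prime avoidance, choose $x_1,\ldots,x_r\in\m^N$ one at a time so
that, for each $1\le k\le\min\{i,r\}$, the sequence $x_1,\ldots,x_{r-k+1}$ is
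regular on $H_{i-k}$ whenever this module is non-zero. Depth sensitivity of
the Koszul complex gives $H_k(x_1,\ldots,x_r;H_{i-k})=0$ for these $k$, and
hence for all $k\ge1$. In the spectral sequence
\[
E^2_{k,j}=H_k(x_1,\ldots,x_r;H_j)\ \Longrightarrow\
H_{k+j}(a_1,\ldots,a_n,x_1,\ldots,x_r;R),
\]
the only term of total degree $i$ that can be non-zero is therefore
$E^2_{0,i}=H_i/(x_1,\ldots,x_r)H_i$. Finally, $E^\infty_{0,i}$ is a quotient
of $E^2_{0,i}$. \QED

\noindent{\bf Proof of Theorem~\ref{depth}.} Suppose that $cH_i=0$ and
$c\notin\ol I$. A flat local homomorphism preserves analytic spread and does
not lower the depth of a module. So the hypothesis survives localization and
completion, and by (I1) we may assume that $R$ is a complete local ring.

Choose a minimal prime $\p$ such that $c\notin\ol{ID}$, where $D=R/\p$. Then
localize $R$ and $D$ at a minimal prime of $\ol{ID}:_Dc$. Now $(R,\m)$ is
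local, $D$ is a universally catenary local domain, $c\notin\ol{ID}$, and
$\m D$ is associated to $\ol{ID}$. Put $h=\dim D$. By (I4),
\[
h=\ell(ID)\le\ell(I).
\]
If $i\le n-h$, Theorem~\ref{spread} already gives a contradiction. Otherwise
set $r=i-n+h\ge1$. For $1\le k\le i$ the hypothesis yields
\[
\depth H_{i-k}\ge h-n+(i-k)+1=r-k+1.
\]
Fix $N$, take $x_1,\ldots,x_r\in\m^N$ as in Lemma~\ref{adjoin}, and set
$I'=(I,x_1,\ldots,x_r)$. Then $c$ kills the $i$th Koszul homology of these
$n+r$ generators of $I'$. Since $\ell(I'D)\le\dim D=h$, we have
\[
i=(n+r)-h\le(n+r)-\ell(I'D).
\]
Theorem~\ref{spread} shows that $c\in\ol{I'D}\subseteq\ol{ID+\m^ND}$. As $N$
is arbitrary, (I3) gives $c\in\ol{ID}$, a contradiction. \QED

\begin{Corollary}\label{first}
Let $I=(a_1,\ldots,a_n)$ be a proper ideal of a ring $R$. If $\ell(I_P)<n$
for every associated prime $P$ of $I$, then $\Ann(H_1)\subseteq\ol I$. This
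holds in particular if $I$ is unmixed of height $g<n$, and hence if $R$ is a
Cohen-Macaulay local ring, $I$ is unmixed and $H_1\ne0$.
\end{Corollary}
\demo For $i=1$, Theorem~\ref{depth} requires
$\depth\,(R/I)_P\ge\ell(I_P)-n+1$. The right-hand side is always at most $1$,
and it is at most $0$ when $P$ is associated to $I$. For the second assertion
use $\ell(I_P)\le\height P$. \QED

\noindent{\bf Gorenstein ideals of height three:} In a Cohen-Macaulay local
ring a perfect ideal is unmixed. So, over such a ring,
Corollary~\ref{first} improves the conclusion $(\Ann(H_1))^2\subseteq\ol I$
of \cite[Theorem 2.12]{CHKV} to $\Ann(H_1)\subseteq\ol I$. It also removes the
restriction on the characteristic.

\medskip

\noindent{\bf Strongly Cohen-Macaulay ideals:} These are the ideals of a
Cohen-Macaulay local ring whose non-zero Koszul homology modules all have
depth $\dim R/I$. By a theorem of Huneke \cite{Hu}, they include every ideal
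of a Gorenstein local ring in the linkage class of a complete intersection.

\begin{Corollary}\label{scm}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$ and let
$I=(a_1,\ldots,a_n)$ be a proper ideal. If $\depth H_j\ge d-n+j+1$ for
$0\le j<i$, then $\Ann(H_i)\subseteq\ol I$. In particular, if $I$ is strongly
Cohen-Macaulay, the annihilator of every non-zero $H_i$ lies in $\ol I$.
\end{Corollary}
\demo For $P\supseteq I$ and $j<i$ we have
\[
\depth\,(H_j)_P\ge\depth H_j-\dim R/P\ge\height P-n+j+1,
\]
and $\height P\ge\ell(I_P)$. So Theorem~\ref{depth} applies. If $I$ is
strongly Cohen-Macaulay of height $g$ and $j<i\le n-g$, then
$\depth H_j=d-g\ge d-n+j+1$. \QED

\section{Perfect ideals with large annihilators}

We now show that Theorem~\ref{spread} and Corollary~\ref{first} together are
best possible. In this section Koszul homology is computed on a minimal
generating set, and $\mu(I)$ denotes the size of such a set.

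\begin{Theorem}\label{counter}
Let $k$ be an algebraically closed field, let $e\ge0$, and let
$g\ge\max\{4,e+3\}$. There exist a localized polynomial ring $R$ over $k$, a
perfect primary ideal $I$ of height $g$ with $\mu(I)-\ell(I)=e$, and an
element $c\notin\ol I$, such that
\[
H_i\ne0\quad\mbox{and}\quad c\,H_i=0\qquad\mbox{for }\
\max\{2,e+1\}\le i\le g-2.
\]
\end{Theorem}

The ideal is built from a finite set of points. Its Koszul homology is
computed by comparing the coordinate ring of the points with its
normalization, a familiar method in the study of syzygies of finite sets (see
\cite{GL} for that subject). We need three lemmas, the first of which is a
standard general position argument. Put $S=k[x_1,\ldots,x_g]$.

\begin{Lemma}\label{points}
There is a regular sequence $f_1,\ldots,f_{g-1}\in S$ of forms of degree
$g-1$ that generates the ideal of a set of $(g-1)^{g-1}$ points of
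${\mathbb P}^{g-1}$, any $g$ of which are linearly independent.
\end{Lemma}
\demo By the theorems of Bertini and B\'ezout, a general $(g-1)$-tuple of
forms of degree $g-1$ defines a reduced scheme of $(g-1)^{g-1}$ points. The
quotient of $S$ by these forms is Cohen-Macaulay and generically reduced,
hence reduced.

Any $g$ distinct points impose independent conditions on forms of degree
$g-1$, as one sees by using products of linear forms. So the tuples that
vanish at $g$ given distinct points form a subspace of codimension $g(g-1)$.
The linearly dependent $g$-tuples of distinct points form a family of
dimension $g(g-1)-1$. Hence a general tuple of forms vanishes on no member of
this family. \QED

\noindent{\bf The construction:} Let $p_0,p_1,\ldots,p_r$ be the points of
Lemma~\ref{points}, and note that $r\ge g>e$. Choose a linear form $t$ that
vanishes at none of them, and represent the points by vectors with
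$t(p_l)=1$. The ring $B=S/(f_1,\ldots,f_{g-1})$ embeds in
\[
\wt B=k[t]\epsilon_0\times\cdots\times k[t]\epsilon_r,
\]
where the $\epsilon_l$ are orthogonal idempotents and a form $b$ of degree
$\nu$ is sent to $\sum_lb(p_l)t^\nu\epsilon_l$. The graded module
$Q=\wt B/B$ has finite length. Fix $s\ge g$ such that $Q_\nu=0$ for
$\nu\ge s$, and choose forms $z_0,\ldots,z_r\in S$ of degree $s$ such that
$z_l$ maps to $t^s\epsilon_l$.

Let $A=k[y_1,\ldots,y_{r-e}]$, placed in degree $0$, and set $y_l=0$ for
$r-e<l\le r$. A subscript $A$ denotes tensoring with $A$ over $k$. Define
\[
h_l=z_l-y_lz_0\quad(1\le l\le r),\qquad
L=(f_1,\ldots,f_{g-1},\,h_1,\ldots,h_r,\,tz_0)\subseteq S_A.
\]
Let $(R,\m)$ be the localization of $S_A$ at the ideal generated by all the
variables, and put
\[
I=LR,\qquad P=(x_1,\ldots,x_g)R,\qquad c=z_0.
\]

\begin{Lemma}\label{basic}
With this notation, the following hold.
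\begin{itemize}
\item[$(a)$] $I$ is perfect and $P$-primary, and $P^{s+1}\subseteq I$.
\item[$(b)$] $z_0\notin\ol I$, and the $g+r$ given generators of $I$ are
minimal.
\item[$(c)$] $\ell(I)=\dim R=g+r-e$.
\end{itemize}
\end{Lemma}
\demo $(a)$ In degree $\nu<s$ the ring $S_A/L$ equals $A\otimes B_\nu$. Since
$z_0,\ldots,z_r$ is a basis of $B_s$, in degree $s$ it is free over $A$ on
$z_0$. The elements $tz_0,\ldots,tz_r$ form a basis of $B_{s+1}$, and they lie
in $L$ because $tz_l=th_l+y_ltz_0$. So $S_A/L$ vanishes in degrees greater
than $s$ and is a finite free $A$-module. Thus $R/I$ is Cohen-Macaulay and
$P^{s+1}\subseteq I\subseteq P$, which gives $(a)$.

$(b)$ Map $R$ to $k[t]_{(t)}$ by sending each $y_l$ to $0$ and each form
$b\in S_\nu$ to $b(p_0)t^\nu$. Then $z_0$ maps to $t^s$, while $I$ generates
the ideal $(t^{s+1})$. Hence $z_0\notin\ol I$.

Modulo the $y_l$, the generators become
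$f_1,\ldots,f_{g-1},z_1,\ldots,z_r,tz_0$, of degrees $g-1<s<s+1$. The $f_j$
are linearly independent, the $z_l$ are linearly independent in $B_s$, and
$tz_0$ is the only one of these forms that does not vanish at $p_0$. So none
of them is redundant.

$(c)$ Let $l\ge1$. The form $z_0z_l$ has degree $2s$ and is zero in $B$.
Since $s\ge g$,
\[
z_0z_l\in(f_1,\ldots,f_{g-1})P^{2s-g+1}\subseteq IP^{s+1}\subseteq I^2.
\]
The equation $z_l^2-h_lz_l-y_lz_0z_l=0$ now shows that $z_l\in\ol I$. Hence
$y_lz_0=z_l-h_l\in\ol I$. As $Pz_0\subseteq I$ by $(a)$, we conclude that
$\ol I:z_0=\m$, and (I4) applies. \QED

We next locate the homology $H'_j=H_j(h_1,\ldots,h_r;B_A)$. The Koszul
complex is graded as usual, with $j$th term $\bigwedge^jE\otimes_kB$, where
$E$ is a free $A$-module with basis $v_1,\ldots,v_r$ of degree $s$.

\begin{Lemma}\label{degrees}
Let $1\le j\le g-2$.
\begin{itemize}
\item[$(a)$] $(H'_j)_\nu=0$ for $\nu\le js$.
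\item[$(b)$] Multiplication by $tz_0$ is injective on $(H'_j)_\nu$ for
$\nu>(j+1)s$.
\item[$(c)$] If $j>e$, then $(H'_j)_\nu=0$ for $\nu>(j+1)s$.
\end{itemize}
\end{Lemma}
\demo $(a)$ Only $\nu=js$ needs an argument. A chain of that degree is an
element $\omega\in\bigwedge^jE$. Its boundary is $\sum_l\iota_l(\omega)h_l$,
where $\iota_l$ is contraction with the dual of $v_l$. The $h_l$ are linearly
independent over $A$ in $A\otimes B_s$. So if $\omega$ is a cycle, all its
contractions vanish, and $\omega=0$ because $j\ge1$.

$(b)$ and $(c)$. Write $\wt H_j=H_j(h_1,\ldots,h_r;\wt B_A)$. The $h_l$ kill
$Q_A$, since $Q$ lives in degrees $0,\ldots,s-1$. The sequence
$0\to B_A\to\wt B_A\to Q_A\to0$ therefore gives an exact sequence
\[
\wt H_{j+1}\stackrel{\pi}{\lrar}\textstyle\bigwedge^{j+1}E\otimes_kQ\lrar
H'_j\lrar\wt H_j.
\]
We claim that $\pi$ is onto in degree $(j+1)s+\delta$ for every
$\delta\ge1$. Let $F\subseteq\{1,\ldots,r\}$ have $j+1$ elements, and let
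$v_F$ be the corresponding basis element of $\bigwedge^{j+1}E$. If
$l\notin F\cup\{0\}$, then $h_q\epsilon_l=0$ for all $q\in F$, so
$v_F\otimes t^\delta\epsilon_l$ is a cycle. The $j+2\le g$ points indexed by
$F\cup\{0\}$ are linearly independent. Hence linear forms take arbitrary
values on them, and so do forms of degree $\delta$ (multiply by
$t^{\delta-1}$). This says that the classes of the elements
$t^\delta\epsilon_l$ with $l\notin F\cup\{0\}$ span $Q_\delta$, and the claim
follows.

Consequently $H'_j$ embeds in $\wt H_j$ in degrees $\nu>(j+1)s$. It suffices
to prove $(b)$ and $(c)$ for $\wt H_j$, which is the direct sum of the
contributions of the factors $A[t]\epsilon_l$.

For $l\ge1$, the sequence $h_1,\ldots,h_r$ acts on $A[t]\epsilon_l$ as
$0,\ldots,t^s,\ldots,0$. The $j$th homology is a direct sum of copies of
$(A[t]/(t^s))(-js)$, so it vanishes in degrees $\nu\ge(j+1)s$.

On $A[t]\epsilon_0$ the sequence acts as $-t^sy_1,\ldots,-t^sy_r$. In degree
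$\nu\ge(j+1)s$, the terms of index $j+1$, $j$ and $j-1$ of its Koszul complex
are those of the Koszul complex of $-y_1,\ldots,-y_r$ over $A$, multiplied by
powers of $t$. The $j$th homology in this degree is thus
\[
H_j(y_1,\ldots,y_r;A)\,t^{\nu-js}\ \cong\ \textstyle\bigwedge^jk^e.
\]
This is zero for $j>e$. In all cases $tz_0$ acts on it as $t^{s+1}$, hence
injectively. \QED

\noindent{\bf Proof of Theorem~\ref{counter}.} Lemma~\ref{basic} gives all
the assertions except those on $H_i$. Let $\max\{2,e+1\}\le i\le g-2$. Then
$H_i\ne0$, because $i\le r=\mu(I)-g$. The $f_j$ form a regular sequence, so
$H_i$ is a localization of the graded module
$H=H_i(h_1,\ldots,h_r,tz_0;B_A)$. There is an exact sequence of graded modules
\[
0\to H'_i/tz_0H'_i\lrar H\lrar(0:_{H'_{i-1}}tz_0)(-s-1)\to0.
\]
By Lemma~\ref{degrees}$(a)$ and $(c)$, the module on the left is concentrated
in degrees $is+1,\ldots,is+s$. In particular it is killed by $z_0$, which has
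degree $s$. By Lemma~\ref{degrees}$(a)$ and $(b)$, applied with $j=i-1\ge1$,
the module on the right is concentrated in degrees $is+2,\ldots,is+s+1$.

Hence $H$ is concentrated in degrees $is+1,\ldots,is+s+1$. Its component of
degree $is+1$ lies in the submodule on the left, so $z_0$ kills it.
Multiplication by $z_0$ sends the other components into degrees at least
$is+s+2$, where $H$ is zero. Therefore $z_0H=0$. \QED

\begin{Corollary}\label{exact}
For integers $e\ge0$ and $i\ge1$ the following are equivalent.
\begin{itemize}
\item[$(a)$] $i\le\max\{1,e\}$.
\item[$(b)$] $\Ann(H_i)\subseteq\ol I$ for every unmixed ideal $I$ of a
Cohen-Macaulay local ring such that $\mu(I)-\ell(I)=e$ and $H_i\ne0$.
\item[$(c)$] $\Ann(H_i)\subseteq\ol I$ for every perfect primary ideal $I$ of
a regular local ring such that $\mu(I)-\ell(I)=e$ and $H_i\ne0$.
\end{itemize}
\end{Corollary}
\demo Theorem~\ref{spread} and Corollary~\ref{first} show that $(a)$ implies
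$(b)$, and $(c)$ is a special case of $(b)$. If $(a)$ fails, then
Theorem~\ref{counter} with $g=i+2$ shows that $(c)$ fails. \QED

\section{More Questions}

It is asked in \cite[Section 2.2]{CHKV} whether
$\Ann(\Ext^g_R(R/I,R))\subseteq\ol I$ for unmixed ideals of height $g$ in a
Cohen-Macaulay geometric domain. The counterexample from \cite{A} mentioned
in the introduction is not reduced. The inclusion fails over domains as well.

\begin{Example}
{\rm Let $S=k[x,t]$ and $R=k[t^3,x,xt,xt^2]=k[t^3]+xS$. This ring is free
over $k[t^3,x]$ on $1,xt,xt^2$, so it is Cohen-Macaulay. The ideal
$I=(xt,xt^2,x^2)$ is primary of height one, since $R/I=k[t^3,x]/(x^2)$. Let
$f\in I^{-1}$ and put $w=fx$. Since $wt$ and $wx$ lie in $S$, so does $w$.
Since $wt$ and $wt^2$ lie in $R$, both $t\,w(0,t)$ and $t^2w(0,t)$ lie in
$k[t^3]$. This forces $w(0,t)=0$, that is, $f\in S$. Hence
$xI^{-1}\subseteq xS\subseteq R$, and $x$ kills
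$\Ext^1_R(R/I,R)=I^{-1}/R$. But $x\notin\ol I$, because
$IS\subseteq(x,t)^2$. All of this persists after localizing at the origin.}
\end{Example}

The last question in \cite{CHKV} concerns an $\m$-primary ideal $I$ of a
Cohen-Macaulay ring and the ideal $J_j$ generated by $j$ general elements of
$I$, for $d\le j\le n-1$. It asks whether
$\Ann(H_{n-j})\subseteq J_j:(J_j:I)\subseteq\ol I$.
Corollary~\ref{mprimary} gives the inclusion of the first term in the third.
We do not know whether the first inclusion always holds. The second does not,
even for an integrally closed ideal and $j=n-1$.

\begin{Example}
{\rm Let $R=k[\![x,y]\!]$ with $k$ infinite, let $I=\m^3$, and let $j=3$.
Then $\m J_3=\m^4$, since this open condition holds for $(x^3,x^2y,y^3)$. So
$I/J_3\cong k$ and $J_3:I=\m$. Asking that $xq$ and $yq$ lie in $J_3$ imposes
two linear conditions on a quadratic form $q$. Thus $J_3:(J_3:I)$ contains a
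non-zero quadratic form, which is not in $\ol I=\m^3$.}
\end{Example}

We finish with two problems suggested by Section 3. In the examples
constructed there, $c$ only just misses $\ol I$, and $c^2\in I$.
\begin{quote}
\emph{If $I$ is an unmixed ideal of a regular local ring and $H_i\ne0$, is
$(\Ann(H_i))^2$ contained in $\ol I$?}
\end{quote}
Corollary~\ref{scm} covers the Gorenstein ideals in the linkage class of a
complete intersection, and Corollary~\ref{first} covers $H_1$ for all
Gorenstein ideals. We do not know the answer for the remaining ones.
\begin{quote}
\emph{If $R$ is a regular local ring and $R/I$ is Gorenstein, is
$\Ann(H_i)\subseteq\ol I$ whenever $H_i\ne0$?}
\end{quote}

\end{document}
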